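\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Facts}[Lem]{Facts}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Levy}{Levy}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\PD}{\mathrm{PD}}

\begin{document}

\title[Separating pressing down from Banach Mazur]{Separating the pressing down
game from Banach Mazur with Cohen subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kellner, Pauna and Shelah showed from a measurable that on the ordinals below
  $\omega_2$ of cofinality $\omega_1$, the nonempty player can have a winning
  strategy in the pressing down game of length $\omega_1$ without having one in
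  the Banach Mazur game of length $\omega+1$, whoever moves first. We give a
  short proof that uses neither $L[U]$ nor precipitous ideals: collapse any
  measurable to $\omega_2$, then add $\omega_3$ Cohen subsets of $\omega_2$.
\end{abstract}

\maketitle

\section{Introduction}

Write $E^\kappa_\theta$ for the set of ordinals below $\kappa$ of cofinality
$\theta$. We compare two games in which a stationary set $S$ is thinned out step
by step. The player ``nonempty'' tries to keep the set stationary, and the
player ``empty'' tries to prevent this.

In the Banach Mazur game $\BM(S)$, each player may pass to any stationary
subset. In the pressing down game $\PD(S)$, empty only names regressive
functions, and nonempty has to make them constant. So a winning strategy for
nonempty in $\BM$ yields one in $\PD$ of the same length.

Kellner, Pauna and Shelah \cite[Theorem 1.1]{KPS} proved, relative to a
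measurable, that the converse can fail for $S=E^{\theta^+}_\theta$, even if
$\BM$ has length only $\omega+1$ and nonempty opens the game. We give a simpler
proof of their theorem, in the following form:

\begin{Thm}\label{thm:main}
  Let $\kappa$ be measurable and $\omega<\theta<\kappa$ regular. The
  ${<}\theta$-closed iteration $\Levy(\theta,{<}\kappa)*\Add(\kappa,\kappa^+)$
  forces that $\kappa=\theta^+$ and that for $S=E^{\theta^+}_\theta$,
  \begin{enumerate}
    \item nonempty has a winning strategy in $\PD_{<\theta}(S)$, hence in
      $\PD_{<\omega_1}(S)$;
    \item nonempty has no winning strategy in $\BM_{\leq\omega}(S)$, whichever
      player moves first.
  \end{enumerate}
\end{Thm}

Cardinals up to $\theta$ are preserved, so this covers
$\theta=\aleph_1,\aleph_2$, and so on.

The proof from a measurable in \cite{KPS} starts in $L[U]$. Kunen's theory of
iterated ultrapowers \cite{Kunen} is used to show that the nonstationary ideal
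is nowhere precipitous there. The game characterization of precipitousness turns
this into a statement about $\BM$, which is then transferred through the Levy
collapse. Part (1) is obtained by quoting Laver's theorem on ideals with closed
dense sets (see \cite{GJM}). A second construction in \cite[Section 5]{KPS}
replaces $L[U]$ by a supercompact and an iteration that adds Cohen sets as moves
for empty and shoots clubs through the complements of their intersections.
Later, Kellner and Shelah \cite[2.2]{KS} simplified the transfer step, using
that $\kappa$-cc forcing preserves nowhere precipitousness. Their proof still
rests on the analysis of $L[U]$.\footnote{It also gives empty a winning strategy
in $\BM$ in the final model. This is not part of the theorem of \cite{KPS}, and
we do not claim it for our model.}

We replace precipitousness by stationary reflection. If nonempty wins $\BM(S)$,
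then every stationary subset of $E^\kappa_\omega$ reflects at almost all points
of $S$; and a Cohen set that is generic over $S$ does not. So (2) follows from
Fodor's lemma and a density argument. It needs no inner model theory, no club
shooting and no transfer through the collapse. Because of the Cohen sets we
cannot quote Laver's theorem for (1). We prove (1) directly, by lifting the
ultrapower embedding, and quote only the textbook Facts \ref{facts}.

The individual tools are not new. Deriving reflection from a countably closed
generic embedding goes back to Baumgartner \cite{Baum}; see
\cite[Section 7.1]{EH} for ideals. Lemma \ref{lem:BM} is a game version of this.
Dense failures of reflection, stronger than the one in Section \ref{sec:cohen},
are forced by Fernandes, Moreno and Rinot \cite[Section 5]{FMR}. Lemma
\ref{lem:PD} is the usual way to get a strategy from a generic embedding, as in
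Laver's argument and in \cite{HSTW}. The partial master conditions in Section
\ref{sec:levy} are a technique of Magidor \cite{Mag}, see also
\cite[Section 13]{Cum}. Our contribution is the observation that together they
separate the two games, over any ground model with a measurable.

\section{Banach Mazur, pressing down, and reflection}\label{sec:games}

Throughout, $\omega<\theta<\kappa$ are regular. A player \emph{wins} a game if
that player has a winning strategy. For $A\subseteq\kappa$, let $\Tr(A)$ be the
set of $\alpha\in E^\kappa_{>\omega}$ such that $A\cap\alpha$ is stationary in
$\alpha$.

\begin{Def}
  Let $S\subseteq\kappa$ be stationary.
  \begin{itemize}
    \item A run of $\BM_{\leq\omega}(S)$ is a sequence
      $S_0\supseteq T_0\supseteq S_1\supseteq T_1\supseteq\cdots$ of stationary
      subsets of $S$, where empty chooses the $S_n$ and nonempty the $T_n$. It
      is won by nonempty iff $\bigcap_{n<\omega}S_n$ is stationary.
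    \item In round $\xi<\theta$ of $\PD_{<\theta}(S)$, empty chooses a
      regressive $f_\xi:\kappa\to\kappa$, and nonempty answers with a set
      $T_\xi\subseteq S\cap\bigcap_{\eta<\xi}T_\eta$ on which $f_\xi$ is
      constant. The run is won by nonempty iff all $T_\xi$ are stationary.
  \end{itemize}
\end{Def}

If nonempty moves first in $\BM_{\leq\omega}(S)$, then this move is a stationary
$S'\subseteq S$, and the rest of the game is $\BM_{\leq\omega}(S')$.

We need one criterion for each game.

\begin{Lem}\label{lem:BM}
  Let $S\subseteq E^\kappa_{>\omega}$ and $A\subseteq E^\kappa_\omega$. If $A$
  and $S\setminus\Tr(A)$ are stationary, then nonempty does not win
  $\BM_{\leq\omega}(S)$.
\end{Lem}

\begin{proof}
  Set $T_{-1}=S\setminus\Tr(A)$. For $\alpha\in T_{-1}$, fix a club
  $C_\alpha\subseteq\alpha$ disjoint from $A$. For $\gamma<\kappa$ and
  stationary $T\subseteq T_{-1}$, use Fodor's lemma to fix a stationary
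  $T[\gamma]\subseteq T\setminus(\gamma+1)$ on which
  $\alpha\mapsto\min(C_\alpha\setminus\gamma)$ is constant.

  Let $\sigma$ be a strategy for nonempty. Each sequence
  $(\gamma_n)_{n<\omega}$ in $\kappa$ determines a run in which nonempty follows
  $\sigma$ and empty plays $S_n=T_{n-1}[\gamma_n]$. The constant value of
  $\min(C_\alpha\setminus\gamma_n)$ on $S_n$ depends only on
  $\gamma_0,\dots,\gamma_n$; call it $g(\gamma_0,\dots,\gamma_n)$.

  As $A$ is stationary, some $\delta\in A$ is closed under $g$. Consider the run
  given by a sequence $(\gamma_n)_{n<\omega}$ cofinal in $\delta$, and suppose
  $\alpha\in\bigcap_{n<\omega}S_n$. For every $n$,
  \[
    g(\gamma_0,\dots,\gamma_n)\in C_\alpha\cap[\gamma_n,\delta).
  \]
  So $C_\alpha\cap\delta$ is unbounded in $\delta$. Since
  $\cf(\delta)\neq\cf(\alpha)$, we get $\delta<\alpha$, and hence
  $\delta\in C_\alpha\cap A$, a contradiction. So the intersection is empty, and
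  $\sigma$ loses this run.
\end{proof}

\begin{Lem}\label{lem:PD}
  Let $S\subseteq\kappa$. Assume that a ${<}\theta$-closed forcing $P$ adds an
  elementary embedding $j$ of $V$ into a transitive class, with critical point
  $\kappa$ and $\kappa\in j(S)$. Then nonempty wins $\PD_{<\theta}(S)$ in $V$.
\end{Lem}

\begin{proof}
  Nonempty builds a decreasing sequence $(p_\xi)_{\xi<\theta}$ in $P$ on the
  side. Given $f_\xi$, it is forced that $j(f_\xi)(\kappa)<\kappa$. So nonempty
  can pick $\gamma_\xi<\kappa$ and $p_\xi$ below all earlier conditions with
  $p_\xi\Vdash j(f_\xi)(\kappa)=\gamma_\xi$, and play
  \[
    T_\xi=\{\alpha\in S:\,(\forall\eta\leq\xi)\ f_\eta(\alpha)=\gamma_\eta\}.
  \]
  As $j$ fixes the ordinals below $\kappa$, $p_\xi$ forces $\kappa\in j(T_\xi)$.
  For every club $C\subseteq\kappa$ in $V$ it also forces $\kappa\in j(C)$, so
  $T_\xi\cap C\neq\emptyset$ by elementarity.
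\end{proof}

\section{Overview of the proof}

$\Add(\kappa,\lambda)$ consists of the partial functions from
$\lambda\times\kappa$ to $2$ of size ${<}\kappa$. $\Levy(\theta,[\mu,\lambda))$
consists of the partial functions $q$ on $[\mu,\lambda)\times\theta$ of size
${<}\theta$ with $q(\alpha,\xi)<\max(\alpha,1)$; for $\mu=0$ we write
$\Levy(\theta,{<}\lambda)$. Both are ordered by reverse inclusion. For the
following, see \cite[Chapters 15 and 17]{Jech} and
\cite[Sections 8, 9 and 14]{Cum}.

\begin{Facts}\label{facts}
  \begin{enumerate}
    \item If $\kappa$ is inaccessible, then $\Levy(\theta,{<}\kappa)$ is
      ${<}\theta$-closed and $\kappa$-cc, and forces
      $\theta^+=\kappa=\kappa^{<\kappa}$. If $\kappa^{<\kappa}=\kappa$, then
      $\Add(\kappa,\kappa^+)$ is ${<}\kappa$-closed and $\kappa^+$-cc.
    \item The ultrapower $M$ of $V$ by a normal ultrafilter on $\kappa$ is
      closed under $\kappa$-sequences. If $G$ is generic over $V$ for a
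      $\kappa$-cc forcing that belongs to $M$, then $M[G]$ is closed under
      $\kappa$-sequences in $V[G]$.
    \item (Lifting) Let $j:M_0\to M_1$ be an elementary embedding of transitive
      models of ZFC, let $G_0$ be $P$-generic over $M_0$, and let
      $G_1\supseteq j[G_0]$ be $j(P)$-generic over $M_1$. Then $j$ extends to an
      elementary embedding $M_0[G_0]\to M_1[G_1]$.
    \item (Absorption) If $\lambda>\kappa$ is inaccessible and $R$ is
      separative, ${<}\theta$-closed and of size ${<}\lambda$, then
      $R\times\Levy(\theta,[\kappa,\lambda))$ and
      $\Levy(\theta,[\kappa,\lambda))$ have isomorphic Boolean completions.
  \end{enumerate}
\end{Facts}

Let $\kappa$ be measurable. Let $G$ be generic over $V$ for
$Q=\Levy(\theta,{<}\kappa)$, let $H$ be generic over $V[G]$ for
$R=\Add(\kappa,\kappa^+)^{V[G]}$, and set $W=V[G][H]$. By \ref{facts}.1,
$\kappa=\theta^+$ in $W$.

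\subsection*{Step 1}
By Corollary \ref{cor:cohen}, applied in $V[G]$, there is no stationary
$S'\subseteq E^\kappa_\theta$ in $W$ such that nonempty wins
$\BM_{\leq\omega}(S')$. This gives Theorem \ref{thm:main}.2.

\subsection*{Step 2}
By Lemma \ref{lem:lift}, $W$ satisfies the assumption of Lemma \ref{lem:PD} for
$S=E^\kappa_\theta$. This gives Theorem \ref{thm:main}.1.

\section{Forcing nonempty not to win}\label{sec:cohen}

No large cardinals are used in this section.

\begin{Lem}\label{lem:cohen}
  In $V$, let $S\subseteq E^\kappa_{>\omega}$ be stationary. Let $c:\kappa\to2$
  be $\Add(\kappa,1)$-generic over $V$, and set
  $A=\{\delta\in E^\kappa_\omega:\,c(\delta)=1\}$. Then $A$ and
  $S\setminus\Tr(A)$ are stationary in $V[c]$.
\end{Lem}

\begin{proof}
  We use the dense set $2^{<\kappa}$ of conditions. Let $p_0$ force that
  $\dot C\subseteq\kappa$ is club. In $V$, build a chain $(p_i)_{i<\kappa}$ with
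  domains $\alpha_i$, taking unions at limits, such that $p_{i+1}$ extends
  ${p_i}^\frown0$ and forces that $\dot C$ meets $[\alpha_i,\alpha_{i+1})$.

  For limit $i$, the condition $p_i$ forces $\alpha_i\in\dot C$. It also forces
  $\alpha_i\notin\Tr(\dot A)$, since it has value $0$ on the club
  $\{\alpha_k:\,k<i\}$ of $\alpha_i$. These $\alpha_i$ form a club in $V$, so
  one of them is in $S$. The corresponding $p_i$ forces that $\dot C$ meets
  $S\setminus\Tr(\dot A)$. Also, ${p_\omega}^\frown1$ forces
  $\alpha_\omega\in\dot C\cap\dot A$. So $p_0$ cannot force that $\dot C$ avoids
  either of the two sets.
\end{proof}

\begin{Cor}\label{cor:cohen}
  If $\kappa^{<\kappa}=\kappa$, then $\Add(\kappa,\kappa^+)$ forces that there
  is no stationary $S\subseteq E^\kappa_{>\omega}$ such that nonempty wins
  $\BM_{\leq\omega}(S)$.
\end{Cor}

\begin{proof}
  Let $S\subseteq E^\kappa_{>\omega}$ be stationary in the extension. By the
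  $\kappa^+$-cc, $S$ has a name that involves at most $\kappa$ of the $\kappa^+$
  Cohen functions. Let $c$ be one that is not involved, and let $V'$ be the
  extension by all the others. Then $S\in V'$, and $S$ is stationary there. As
  $V'$ has no new ${<}\kappa$-sequences of ordinals, the full extension $V'[c]$
  is an $\Add(\kappa,1)^{V'}$-generic extension of $V'$. Apply Lemma
  \ref{lem:cohen} over $V'$, and then Lemma \ref{lem:BM} in $V'[c]$.
\end{proof}

\section{The Levy collapse and the embedding}\label{sec:levy}

We return to the model $W=V[G][H]$.

\begin{Lem}\label{lem:lift}
  In $W$, some ${<}\theta$-closed forcing adds an elementary embedding $j$ of
  $W$ into a transitive class, with critical point $\kappa$ and
  $\kappa\in j(E^\kappa_\theta)$.
\end{Lem}

\begin{proof}
  Let $j:V\to M$ be the ultrapower by a normal ultrafilter on $\kappa$. Every
  function from $\kappa$ to $\kappa^+$ is bounded, so $j[\kappa^+]$ is cofinal
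  in $j(\kappa^+)$. All forcings in this proof are ${<}\theta$-closed, so all
  models in it have the same ${<}\theta$-sequences of ordinals as $V$ and $M$.

  \emph{Extending $j$ to $V[G]$.}
  We have $j(Q)=Q\times Q'$, where $Q'=\Levy(\theta,[\kappa,j(\kappa)))$ is
  ${<}\theta$-closed in $W$. Let $K$ be $Q'$-generic over $W$. By \ref{facts}.2,
  $R=\Add(\kappa,\kappa^+)^{M[G]}$, so in $M[G]$ it is smaller than the
  inaccessible $j(\kappa)$. As $H\times K$ is $R\times Q'$-generic over $M[G]$,
  absorption gives a $Q'$-generic $K'$ over $M[G]$ with
  \[
    N:=M[G][H][K]=M[G][K'].
  \]
  Since $j$ is the identity on $Q$, it extends in $W[K]$ to $j:V[G]\to N$.

  \emph{Extending $j$ to $W$.}
  Set $h=\bigcup H$, and define $m:j[\kappa^+]\times\kappa\to2$ by
  $m(j(\beta),\alpha)=h(\beta,\alpha)$. For $\beta<\kappa^+$, the function
  $m_\beta=m\restriction(j[\beta]\times\kappa)$ is definable from $h\in N$ and
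  $j\restriction\beta\in M$. So it belongs to $N$ and has size ${<}j(\kappa)$
  there, i.e., $m_\beta\in j(R)$. In $W[K]$, consider the suborder
  \[
    R'=\{r\in j(R):\,r\cup m\text{ is a function}\}.
  \]
  It is ${<}\theta$-closed: a chain of length ${<}\theta$ belongs to $N$, so its
  union is in $j(R)$, and the union agrees with $m$. Let $H'$ be $R'$-generic
  over $W[K]$. Then $H'$ is a filter on $j(R)$. If $p\in H$, then $|p|<\kappa$,
  so $j(p)=j[p]\subseteq m$, and hence $j(p)\in H'$ by density.

  To see that $H'$ is $j(R)$-generic over $N$, let $D\in N$ be a maximal
  antichain of $j(R)$, and let $r\in R'$. In $N$, $j(R)$ is $j(\kappa^+)$-cc and
  $j(\kappa^+)$ is regular. As $j[\kappa^+]$ is cofinal in $j(\kappa^+)$, there
  is a $\beta<\kappa^+$ with $\dom(d)\subseteq j(\beta)\times j(\kappa)$ for all
  $d\in D$. The condition $r\cup m_\beta$ is compatible with some $d\in D$. This
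  $d$ agrees with $m_\beta$, and therefore with $m$. So $r\cup d\in R'$. By
  density, $H'$ meets $D$.

  Thus the ${<}\theta$-closed forcing $Q'*\dot R'$ adds an extension
  $j:W\to N[H']$. In $N[H']$ we have $\kappa<j(\kappa)=\theta^+$, and $\kappa$
  has no cofinal sequence of length ${<}\theta$, as it has none in $V$. So
  $\cf(\kappa)=\theta$ there, i.e., $\kappa\in j(E^\kappa_\theta)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{11}

\bibitem{Baum}
James E. Baumgartner, \emph{A new class of order types}, Ann. Math. Logic
\textbf{9} (1976), 187--222.

\bibitem{Cum}
James Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of
Set Theory, Springer, Dordrecht, 2010, pp.~775--883.

\bibitem{EH}
Monroe Eskew and Yair Hayut, \emph{Dense ideals}, arXiv:2410.14359.

\bibitem{FMR}
Gabriel Fernandes, Miguel Moreno, and Assaf Rinot, \emph{Fake reflection},
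arXiv:2003.08340.

\bibitem{GJM}
F.~Galvin, T.~Jech, and M.~Magidor, \emph{An ideal game}, J. Symbolic Logic
\textbf{43} (1978), no.~2, 284--292.

\bibitem{HSTW}
Peter Holy, Philipp Schlicht, Christopher Turner, and Philip Welch,
\emph{Asymmetric cut and choose games}, arXiv:2207.09199.

\bibitem{Jech}
Thomas Jech, \emph{Set theory}, third millennium ed., Springer, Berlin, 2003.

\bibitem{KPS}
Jakob Kellner, Matti Pauna, and Saharon Shelah, \emph{Winning the pressing down
game but not Banach-Mazur}, J. Symbolic Logic \textbf{72} (2007), no.~4,
1323--1335, arXiv:math/0609655.

\bibitem{KS}
Jakob Kellner and Saharon Shelah, \emph{More on the pressing down game}, Arch.
Math. Logic \textbf{50} (2011), no.~3--4, 477--501, arXiv:0905.3913.

\bibitem{Kunen}
Kenneth Kunen, \emph{Some applications of iterated ultrapowers in set theory},
Ann. Math. Logic \textbf{1} (1970), 179--227.

\bibitem{Mag}
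Menachem Magidor, \emph{On the existence of nonregular ultrafilters and the
cardinality of ultrapowers}, Trans. Amer. Math. Soc. \textbf{249} (1979),
97--134.

\end{thebibliography}

\end{document}
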